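# The Complete Spectrum of a 2+1-D Integrable Quantum Model on Primitive Tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all eigenvalues of Korepanov's "hedgehog" transfer matrix on an infinite family of finite kagome lattices, which includes lattices arbitrarily large in both directions. In the unitary range of parameters, each eigenvalue is a ratio of two values of a meromorphic function on a fixed curve of genus five. This function solves a $2\times2$ equation of Baxter type. We prove that the solutions label a basis of eigenstates, with none missing and none spurious.

## Introduction

In $1+1$ dimensions, the Bethe ansatz turns the diagonalization of a transfer matrix into a finite algebraic problem. Korepanov [1] looked for an analogue in $2+1$ dimensions, for the diagonal ("hedgehog") transfer matrix $T$ built from his solution [2] of the tetrahedron equation. He found one-particle states, constrained two-particle states, strings, and hybrids of strings and particles. Most of these are formal vectors on the infinite lattice. The eigenvalues he obtained on a finite torus are roots of unity, and he left open the construction of the richer states there.

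Sergeev [3] later generated integrals of motion for such evolutions by an operator-valued determinant. He also studied a bilinear equation for their eigenvalues in the Zamolodchikov spin lattice [4]. Goncharov and Kenyon [5] constructed commuting quantum Hamiltonians for general dimer models on a torus. Boos and Mangazeev [6] obtained Bethe equations for three layers of the Zamolodchikov model. For a different model, the $q$-oscillator lattice, Sergeev [7] recently related Bethe-type equations to the spectrum of the evolution operator. We know of no earlier formula for a general eigenvalue of $T$, and of no completeness theorem for it. This paper gives both.

We first describe the model. Let $X,Y,Z$ be the Pauli matrices and $P=Z\otimes Z\otimes Z$. The matrix $S$ of [1] is

$$S=\frac{1+P}2+\frac{1-P}2\,\bigl(\nu_1\,X\otimes X\otimes1+\nu_2\,Y\otimes1\otimes X+\nu_3\,1\otimes Y\otimes Y\bigr).\tag{0.1}$$

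We take its parameters in the unitary range $\varphi_1-\varphi_2=i\alpha$, $\varphi_2-\varphi_3=i\beta$, with $\alpha,\beta>0$ and $\alpha+\beta<\pi/2$. Put $k_{12}=\tan\alpha$, $k_{23}=\tan\beta$ and $k_{13}=\tan(\alpha+\beta)$. Then

$$\nu_1=\sqrt{k_{12}/k_{13}},\qquad \nu_2=\sqrt{k_{12}k_{23}},\qquad \nu_3=\sqrt{k_{23}/k_{13}}.$$

The signs of these roots do not affect the spectrum. Conjugation by $Z$ on all sites of one kind changes two of them. Transposition, combined with inversion of the lattice, changes only $\nu_2$.

The kagome lattice has three families of lines, directed along $e_1=(1,0)$, $e_2=(1,1)$ and $e_3=(0,1)$. For $r\in\mathbb Z^2$, its sites are $A_r=r-e_2/2$ (on lines 1, 2), $B_r=r-e_3/2$ (lines 1, 3) and $C_r=r$ (lines 2, 3). Each site carries $\mathbb C^2$. The operator $T$ applies $S$ to every triple $(A_r,B_r,C_r)$. It then moves the spin at $A_r$ to $A_{r+e_2}$, and the spin at $B_r$ to $B_{r+e_3}$.

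We close the lattice by a period lattice $\Lambda\subset\mathbb Z^2$ of index $n$. The torus is called *primitive* if each $e_j$ generates $\mathbb Z^2/\Lambda$, so that each family closes into a single line. Then $n$ is odd. For example, the periods $(m,-1)$ and $(1,m+1)$ give a primitive torus with $n=m^2+m+1$ for every $m$.

To state the result, we need the Riemann surface $\mathcal R$ of genus five defined by

$$y_1^2=t,\qquad y_2^2=\frac{t-k_{12}}{1+k_{12}t},\qquad y_3^2=\frac{t-k_{13}}{1+k_{13}t}.$$

On it,

$$y_a^2-y_b^2=k_{ab}(1+y_a^2y_b^2)\qquad(a<b).\tag{0.2}$$

We mark two points by their coordinates $(y_1,y_2,y_3)$:

$$p_\infty=(\infty,\ k_{12}^{-1/2},\ k_{13}^{-1/2}),\qquad p_0=(0,\ -ik_{12}^{1/2},\ -ik_{13}^{1/2}).$$

Let $D$ be $2n$ times the sum of the six points over $t=i$ at which $y_1,y_2,y_3$ are not all equal. For $h\in\Lambda$ put

$$\lambda^h=y_1^{h_2}\,y_2^{h_2-h_1}\,y_3^{-h_1},\qquad \xi^h=\lambda^{2h}.$$

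Let $\Delta$ be the hexagon $0\le h_1,h_2\le2n$, $|h_1-h_2|\le n$. The points of $\Lambda$ in it are the six vertices and $g=3n-2$ interior points. Put $\sigma_h=1,Z,X,Y$ for $h\equiv(0,0),(1,0),(0,1),(1,1)\bmod2$ respectively. Put $\epsilon(h)=1$ in the first case and $\epsilon(h)=-1$ otherwise. We consider the $2\times2$ matrices

$$\mathbf J(\lambda)=\sum_{h\in\Delta\cap\Lambda}\epsilon(h)\,J_h\,\sigma_h\,\lambda^{-h}.\tag{0.3}$$

The interior coefficients are unknown. The others are fixed by a sign $\kappa=\pm1$:

$$\begin{gathered}J_{(0,0)}=1,\qquad J_{(2n,2n)}=\kappa,\\ J_{(n,0)}=-\kappa J_{(n,2n)}=(k_{12}k_{13})^{n/2},\qquad J_{(0,n)}=-\kappa J_{(2n,n)}=(k_{13}k_{23})^{n/2}.\end{gathered}\tag{0.4}$$

The $\xi^h$ are rational functions of $t$. We show below that they are all real at exactly $g$ points $t_k$ of the upper half-plane. We call the pairs $(t_k,\bar t_k)$ *nodes*.

A *Bethe solution* consists of a matrix (0.3)–(0.4) and a nonzero meromorphic vector $Q=(Q_1,Q_2)^{\rm T}$ on $\mathcal R$, taken up to a constant factor, with two properties:

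* The poles of $Q$ are bounded by $D$, and $\mathbf J(\lambda(p))\,Q(p)=0$.
* If $\mathbf J$ vanishes at a node, then $Q$, as a section of $\mathcal O(D)^2$, vanishes at all eight points over $t_k$ or at all eight points over $\bar t_k$.

**Theorem.** *On a primitive torus there are exactly $2^{3n-2}$ Bethe solutions for each $\kappa$, and each has $Q_1(p_\infty)\ne0$. The $2^{3n}$ eigenvalues of $T$, with their multiplicities, are the numbers*

$$\tau=\frac{Q_1(p_0)}{Q_1(p_\infty)},$$

*each Bethe solution being counted twice.*

Bethe solutions are found in two steps. The $g$ unknown coefficients satisfy the $g$ quadratic equations

$$\det\mathbf J(\lambda)=F(\xi):=\prod_{\omega}f\bigl(\omega(e_1)\xi^{e_1},\ \omega(e_3)\xi^{e_3}\bigr).\tag{0.5}$$

Here $\omega$ runs over the characters of $\mathbb Z^2/\Lambda$, and

$$f(u,v)=1+\frac1{u^2v^2}-\frac{k_{12}k_{13}}u\Bigl(1+\frac1{v^2}\Bigr)-\frac{k_{13}k_{23}}v\Bigl(1+\frac1{u^2}\Bigr)-\frac{2+2k_{13}(k_{12}+k_{23})}{uv}.$$

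After that, $Q$ is determined by linear equations.

In Section 1 we show that every solution of (0.5) is a joint eigenvalue of certain commuting operators. In Section 2 we construct product states on which $T$ acts simply. Section 3 counts the Bethe solutions, and Section 4 attaches eigenstates to them. A Discussion follows.

## 1 Commuting operators from dimer coverings

The determinant and the relations in Subsections 1.1–1.3 are a form of those in [3, 4, 5] at $q=-1$. We derive them because their signs matter.

### 1.1 Corners and matchings

A site has four corners. The corner $O$ lies between the outgoing rays, $I$ between the incoming rays, $R$ to the right of both lines, and $L$ to the left of both. Let $U_r$ be the triangle $A_rB_rC_r$, let $V_r$ be the triangle $C_rA_{r+e_2}B_{r+e_3}$, and let $H_r$ be the hexagon west of $C_r$. The corners lie in the following faces:

| site | $O$ | $R$ | $L$ | $I$ |
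|---|---|---|---|---|
| $A_r$ | $U_r$ | $H_{r-e_3}$ | $H_r$ | $V_{r-e_2}$ |
| $B_r$ | $H_{r+e_1}$ | $V_{r-e_3}$ | $U_r$ | $H_{r-e_3}$ |
| $C_r$ | $V_r$ | $H_{r+e_1}$ | $H_r$ | $U_r$ |

Each face has one corner $I$ and one corner $O$. The latter is at its lowest vertex, with height measured by the sum of the coordinates.

To the corners at a site $v$ we attach the operators

$$N_{v,O}=1,\quad N_{v,R}=w_{v,R}X_v,\quad N_{v,L}=w_{v,L}Y_v,\quad N_{v,I}=w_{v,I}Z_v.$$

In this section the weights $w$ are arbitrary nonzero numbers. The *physical* weights, at a site on lines $a<b$, are $w_R=w_L=\sqrt{k_{ab}}$ and $w_I=1$.

Let $\mathcal G$ be the bipartite graph on the torus that joins sites to faces through corners. For a perfect matching $m$, let $N_m$ be the product of its operators, and let $|m|$ be the number of its corners other than $O$. The corners $O$ form a matching $m_O$. We use it to identify faces with sites, so that $m$ becomes a permutation.

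Orient the loops of $m\cup m_O$ so that they leave sites through $O$, and let $h(m)\in\Lambda$ be their total homology class. The height increases along each loop. The loops are therefore noncontractible and, being disjoint, have the same primitive class. So their number is even exactly when $h(m)\in2\Lambda$. A loop through $d$ sites contributes $(-1)^{d-1}(-1)^d$ to the left-hand side of

$$\operatorname{sgn}(m)(-1)^{|m|}=\epsilon(h(m)),\tag{1.1}$$

which proves this formula.

Attach to each face $f$ of the plane lattice a monomial $y^f$ that gains a factor $y_j$ when a line of family $j$ is crossed from right to left. Then $y^{f+h}=\lambda^hy^f$. At $R,O,I,L$ its values are proportional to $1,y_a,y_b,y_ay_b$. The product over all sites of the value at the chosen corner, divided by the value at $O$, is $\lambda^{-h(m)}$. Comparing exponents gives

$$\begin{gathered}h_2=\#\{A,B:\ R\text{ or }I\},\qquad h_1=\#\{B,C:\ L\text{ or }I\},\\ h_1-h_2=\#\{A:\ L\text{ or }I\}-\#\{C:\ R\text{ or }I\}.\end{gathered}$$

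Thus $h(m)\in\Delta$. At a vertex of $\Delta$, two of these counts are extremal. This forces the sites of one kind to occupy all hexagons, and then determines $m$. Put

$$\Pi=\prod_vZ_v,\qquad\Sigma_1=\prod_rY_{A_r}Y_{B_r},\qquad\Sigma_3=\prod_rX_{B_r}X_{C_r}.$$

Up to the product of their weights, the six extremal matchings give:

| $h$ | $(0,0)$ | $(n,0)$ | $(2n,n)$ | $(2n,2n)$ | $(n,2n)$ | $(0,n)$ |
|---|---|---|---|---|---|---|
| corners at $A,B,C$ | $OOO$ | $LLO$ | $ILL$ | $III$ | $RRI$ | $ORR$ |
| $N_m$ | $1$ | $\Sigma_1$ | $-\Pi\Sigma_3$ | $\Pi$ | $-\Pi\Sigma_1$ | $\Sigma_3$ |

### 1.2 The determinant and its relations

Put $N_h=\sum_{h(m)=h}N_m$. For numbers $\phi_f$ with $\phi_{f+h}=\lambda^h\phi_f$, consider the operators

$$M_v=\phi_O-N_{v,R}\phi_R-N_{v,L}\phi_L-N_{v,I}\phi_I.\tag{1.2}$$

The matrix of the map $\phi\mapsto(M_v)$ has mutually commuting rows. By (1.1), its determinant is

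$$\hat{\mathbf J}(\lambda)=\sum_h\epsilon(h)N_h\lambda^{-h}.$$

Cramer's rule writes $\phi_f\hat{\mathbf J}$ as a sum of cofactors multiplied on the right by the $M_v$. Hence, for $\phi\neq0$,

$$M_v\psi_v=0\ \text{ for all }v\quad\Longrightarrow\quad\hat{\mathbf J}(\lambda)\bigotimes_v\psi_v=0.\tag{1.3}$$

Suppose that $m\cup m'$ has $\ell$ loops, passing through $d$ sites in all. Then $\operatorname{sgn}(m)\operatorname{sgn}(m')=(-1)^{d-\ell}$. The number of sites where $N_m$ and $N_{m'}$ anticommute is $d+|m|+|m'|$ modulo 2. By (1.1),

$$N_mN_{m'}=(-1)^\ell\,\epsilon(h(m))\,\epsilon(h(m'))\,N_{m'}N_m.\tag{1.4}$$

Exchange $m$ and $m'$ along one loop, so that $m$ becomes $m_1$. This multiplies $N_mN_{m'}$ by the commutation sign of $N_m$ and $N_{m_1}$, which is $-\epsilon(h(m))\epsilon(h(m_1))$.

It follows that pairs with a contractible loop cancel in $N_hN_{h'}$. For the remaining pairs $(-1)^\ell=\epsilon(h-h')$, and (1.4) gives

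$$N_hN_{h'}=(-1)^{h_1h_2'-h_2h_1'}N_{h'}N_h.\tag{1.5}$$

The same exchange, along any loop, cancels all terms with $m\ne m'$ in the product

$$\hat{\mathbf J}(\lambda)\sum_hN_h\lambda^{-h}=\sum_m\epsilon(h(m))\,N_m^2\,\xi^{-h(m)}=:F_w(\xi).\tag{1.6}$$

The scalar $F_w$ is the determinant of the classical linear problem

$$\Phi_O=w_R^2\Phi_R+w_L^2\Phi_L+w_I^2\Phi_I,\qquad\Phi_{f+h}=\xi^h\Phi_f.\tag{1.7}$$

It is the characteristic polynomial of the dimer model on $\mathcal G$ with weights $w^2$. For physical weights, the Fourier transform on $\mathbb Z^2/\Lambda$ gives $F_w=F$. Here $f$ is the sum over the twelve matchings of one cell.

### 1.3 Reduction to $2\times2$ matrices

The operators $\Sigma_1$ and $\Sigma_3$ anticommute. Both commute with $\Pi$, and all three commute with $T$. Let $\mathcal E_\kappa$ be the space of linear maps $E$ from the state space to $\mathbb C^2$ such that

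$$E\Pi=\kappa E,\qquad E\Sigma_1=ZE,\qquad E\Sigma_3=XE.$$

Its dimension is $2^g$. The spectrum of $T$ is twice the spectrum of $E\mapsto ET$ on $\mathcal E_+\oplus\mathcal E_-$.

Define $\hat J_h$ as $N_h$ multiplied by $1$, $\Sigma_1$, $\Sigma_3$ or $i\Sigma_3\Sigma_1$, for $\sigma_h=1,Z,X,Y$ respectively. The operators $\Pi,\Sigma_1,\Sigma_3$ are multiples of particular $N_h$. So by (1.5) the $\hat J_h$ commute with them and with one another. For real weights the $\hat J_h$ are Hermitian.

A joint eigenvector $E\in\mathcal E_\kappa$ satisfies

$$E\,\hat{\mathbf J}(\lambda)=\mathbf J(\lambda)\,E,\tag{1.8}$$

with $\mathbf J$ of the form (0.3). Its vertex coefficients are read off from the second table; for physical weights they are (0.4). By (1.6),

$$\det\mathbf J=\sum_{c\in\Lambda/2\Lambda}\epsilon(c)\Bigl(\sum_{h\equiv c}J_h\lambda^{-h}\Bigr)^2=F_w.\tag{1.9}$$

If $h$ is an extreme point of the support of a polynomial matrix (0.3), then the coefficient of $\xi^{-h}$ in its determinant is $\pm J_h^2$. So *a nonzero matrix of this form has nonzero determinant*.

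### 1.4 Every solution is a joint eigenvalue

We use the following theorem of Fock [8]; see also [9]. For a minimal bipartite graph on a torus, the spectral transform is birational. This transform sends the weights modulo gauge to a triple: the spectral curve, an effective divisor of degree $g$ on it, and a labelling of its points at infinity.

The graph $\mathcal G$ is minimal. Its zigzag paths run along the two sides of each line, so in the plane they are simple and any two share at most one edge. The labelling is unique because the sides of $\Delta$ are primitive. Hence *the map $w^2\mapsto F_w$ is dominant onto the polynomials with exponents in $\Delta\cap\Lambda$ and constant term 1, and its generic fibre is irreducible.*

**Proposition 1.** *For any nonzero weights and either $\kappa$, every solution of (1.9) with the prescribed vertex coefficients is a joint eigenvalue on $\mathcal E_\kappa$.*

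*Proof.* First let all coefficients except $J_{(0,0)}=1$ vary. The map $\mathbf J\mapsto\det\mathbf J$ acts between affine spaces of equal dimension. Its quadratic parts have no common nonzero root, by the last remark of Subsection 1.3. It is therefore finite and flat.

Let $\mathcal Z$ be the variety of pairs $(w^2,\mathbf J)$ satisfying (1.9). It is finite and flat over the torus of squared weights. So each of its components dominates that torus, and hence also the space of all $\mathbf J$. The generic fibre over the latter space is irreducible, so $\mathcal Z$ is irreducible.

Consider the pairs for which $\mathbf J$ is a joint eigenvalue for some square root $w'$ of $w^2$ and some $\kappa'$. They form a closed subset of $\mathcal Z$ that projects onto the torus. This subset is therefore all of $\mathcal Z$.

It remains to pass from $w'$ to $w$ when the vertex coefficients agree. Let $\eta_v$ be the product of the three signs $w'_{v,c}/w_{v,c}$. Comparing the products $J_{(n,0)}J_{(2n,2n)}J_{(n,2n)}$ and $J_{(0,n)}J_{(2n,2n)}J_{(2n,n)}$ gives

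$$\prod_r\eta_{A_r}\eta_{B_r}=\prod_r\eta_{B_r}\eta_{C_r}=1.\tag{1.10}$$

Take signs $s_f$ on the faces and multiply each $w_{v,c}$ by $s_cs_O$. This leaves every $N_h$ unchanged, and multiplies $\eta_v$ by

$$\pi_v=s_Os_Rs_Ls_I.$$

The product of the $\pi_v$ along a closed line is 1, so $\pi$ satisfies (1.10).

If $\pi\equiv1$, the product of the two signs adjacent to an edge is constant along each of the three lines. Periodicity under $ne_1$ and $ne_3$ makes the three constants equal. So the map $s\mapsto\pi$ has at most four elements in its kernel. There are as many faces as sites, so its image contains every solution of (1.10).

We may thus assume $\eta_v\equiv1$. Then $N_h(w')=\mathcal PN_h(w)\mathcal P^{-1}$ for a product $\mathcal P$ of Pauli matrices. If $E'$ is the eigenvector for $w'$, then $E=E'\mathcal P$ satisfies (1.8) for $w$. The vertex terms of (1.8) show that $E\in\mathcal E_\kappa$. ∎

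## 2 Product states

From now on the weights are physical, unless stated otherwise. The states below are relatives of Korepanov's vacuum vectors [2], and we use them as Baxter used product vectors in [10].

### 2.1 Construction

Choose signs $s_f$ on the faces of the torus. Call a site *odd* if $\pi_v=-1$. For $\phi_f=s_fy^f$, the operator (1.2) is proportional to

$$M_v(p)=s_Oy_a-\sqrt{k_{ab}}\,(s_RX+s_Ly_ay_bY)-s_Iy_bZ.\tag{2.1}$$

By (0.2) its determinant vanishes. Its kernel is thus a line bundle $\ell_v$ on $\mathcal R$. Put $\ell_s=\bigotimes_v\ell_v$.

We claim that $\ell_s\cong\mathcal O(-D)$ for every $s$. Let $M^+$ be (2.1) with all signs equal to 1. Up to sign and conjugation by a Pauli matrix, $M_v$ is $M^+$ at an even site and its transpose at an odd site. Call the two kernels $\ell^+$ and $\ell^-$.

The bundle $\ell^+$ is spanned by $(1,\zeta)^{\rm T}$, where

$$\zeta=\frac{y_a-y_b}{\sqrt{k_{ab}}\,(1-iy_ay_b)}=\frac{\sqrt{k_{ab}}\,(1+iy_ay_b)}{y_a+y_b}.$$

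The zeros and poles of $\zeta$ are simple and lie over $t=i$. The zeros have $y_a=y_b$, and the poles have $y_a=-y_b$. Hence the product of the bundles $\ell^+$ over all sites is $\mathcal O(-D)$.

Let $D_a$ be the polar divisor of $y_a$. The divisors $2D_a$ are fibres of $t$, and the zeros and poles of $\zeta$ together form such a fibre. So $(\ell^+)^2\cong\mathcal O(-2D_a)$. The matrix $M^+$ has rank one and polar divisor $D_a+D_b$, so $\ell^+\otimes\ell^-\cong\mathcal O(-D_a-D_b)$. Therefore

$$\ell^-\cong\ell^+\otimes\mathcal O(D_a-D_b).$$

Each line contains an even number of odd sites. The sum of $D_a-D_b$ over the odd sites thus has even coefficients and degree zero, and is principal. This proves the claim.

Let $\psi_s(p)$ be the meromorphic product vector that spans $\ell_s$, has polar divisor $D$, and has no zeros. It is unique up to a constant, and we take $\psi_{-s}=\psi_s$. By (1.3),

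$$\hat{\mathbf J}(\lambda(p))\,\psi_s(p)=0.\tag{2.2}$$

### 2.2 A symmetry of the curve

The involution $\iota:y_j\mapsto-i/y_j$ of $\mathcal R$ preserves $D$ and sends $p_\infty$ to $p_0$. Substitution in (2.1) gives

$$-i\,s_Os_I\,y_ay_b\,Z\,M_v(\iota p)=s_Oy_a-\pi_v\sqrt{k_{ab}}\,(s_RX+s_Ly_ay_bY)-s_Iy_bZ.$$

The right-hand side is $M_v(p)$ at an even site and $ZM_v(p)Z$ at an odd site. Put $Z_s=\prod_{v\text{ odd}}Z_v$. Then $\psi_s(\iota p)=cZ_s\psi_s(p)$, where $c$ has no zeros or poles and is therefore constant.

To find $c$, take the fixed point $y_1=y_2=y_3=\sqrt{-i}$. There the kernel of (2.1) at an odd site is the eigenline $Z=s_Os_I$. So $c=\prod_{v\text{ odd}}s_Os_I$. Write $s_f=(-1)^{b_f}$. Modulo 2, the exponent of $-1$ in $c$ is

$$\sum_v(b_O+b_I)+\sum_v(b_O+b_I)(b_R+b_L).$$

The first sum counts each face twice. The second counts twice, for each edge, the product of the two adjacent $b$'s. Thus $c=1$, and

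$$\psi_s(\iota p)=Z_s\psi_s(p).\tag{2.3}$$

### 2.3 The action of the transfer matrix

**Proposition 2.** *The vectors $\psi_s(p_\infty)$, with $s$ taken up to overall sign, form a basis of the subspace $\Sigma_1=1$. Moreover,*

$$T\psi_s(p_\infty)=\psi_s(p_0).$$

*Proof.* Put $|\mu\rangle=(1,i\mu)^{\rm T}$ for $\mu=\pm1$. Then

$$Y|\mu\rangle=\mu|\mu\rangle,\qquad Z|\mu\rangle=|{-\mu}\rangle,\qquad X|\mu\rangle=i\mu|{-\mu}\rangle.$$

Formula (0.1) gives, for any $\chi\in\mathbb C^2$,

$$S\,|\mu,\mu'\rangle\otimes\chi=|\mu,\mu'\rangle\otimes\tfrac{1+\Gamma}2\chi+|{-\mu},-\mu'\rangle\otimes Z\tfrac{1-\Gamma}2\chi,\tag{2.4}$$

where $\Gamma=\nu_2\mu X+\nu_3\mu'Y+\nu_1\mu\mu'Z$ and $\Gamma^2=1$.

At $p_\infty$, the kernel of (2.1) at any site $A$ or $B$ is $|s_Os_L\rangle$, written in the corners of that site. We now use the corners of $C_r$ instead. By the first table, $A_r$ carries $\mu=s_Is_L$ and $B_r$ carries $\mu'=s_Is_R$. The spinor $\chi$ at $C_r$ satisfies

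$$(\nu_2s_RX+\nu_3s_LY+\nu_1s_IZ)\chi=s_O\chi.$$

This says that $\Gamma\chi=\pi\chi$, where $\pi=\pi_{C_r}$.

The faces $H_r$ and $U_r$ alternate along the single line of family 1. Their signs therefore produce every set of values $\mu,\mu'$ with product 1, each exactly twice. The sign on $V_r$ then selects either eigenvector of $\Gamma$. This proves the first statement.

By (2.4), $S$ gives the values $\pi\mu$ and $\pi\mu'$, and it applies $Z$ to $\chi$ exactly when $C_r$ is odd. After the shift, $A_{r+e_2}$ carries $\pi\mu=s_{V_r}s_{H_{r+e_1}}$, and $B_{r+e_3}$ carries $\pi\mu'=s_{V_r}s_{H_r}$. In the corners of the receiving site $v$, each of these equals $s_Is_R=\pi_vs_Os_L$. Thus $T\psi_s(p_\infty)=Z_s\psi_s(p_\infty)$, with no extra factor. Now apply (2.3). ∎

## 3 Counting the Bethe solutions

### 3.1 The spectral curve

By (0.2), $\Phi_f=(y^f)^2$ solves (1.7). So $F(\xi(t))=0$.

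The parametrization $\xi(t)$ leaves the torus at six real values of $t$, the zeros and poles of the $y_j^2$. The order of $\xi^h$ there is $\pm e_j\wedge h$. These are six distinct linear functions on $\Lambda$, and they are primitive because $e_j$ generates $\mathbb Z^2/\Lambda$. It follows that the parametrization is birational onto a curve $\mathcal C$ with the same Newton polygon as $F$. Hence $\mathcal C=\{F=0\}$, and $\mathcal C$ is smooth at the toric boundary.

In particular, a polynomial with exponents in $\Delta$ and constant term 1 that vanishes on $\mathcal C$ equals $F$. So every Bethe solution satisfies (0.5).

We use a second published result [11, 12]. *The spectral curve of a dimer model with positive weights is a Harnack curve: the map $\xi\mapsto\log|\xi|$ is at most two-to-one on it, and its only singularities are isolated real nodes.* Our curve is rational and has arithmetic genus $g$. So it has exactly $g$ nodes, each with conjugate branches $t_k,\bar t_k$. Its other real points form the arcs on which $t$ is real.

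### 3.2 Signs at the real points

A real point $\xi$ is specified by $\log|\xi|\in\mathbb R^2$ and by its quadrant, the character $\theta(h)=\operatorname{sign}\xi^h$. Put $\varsigma=1$ for the trivial character and $\varsigma=-1$ otherwise. Exactly one of the four signs $\varsigma\epsilon(c)\theta(c)$ is positive, and it is a different one for each $\theta$. This has two consequences.

* By (1.9), matrices (0.3) with real coefficients take their values in a real four-dimensional space on which $\varsigma\det$ has signature $(+,-,-,-)$.
* Regard $F_\theta=\varsigma F$ as a function of $\log|\xi|$. By (1.6), it is one of four positive sums minus the other three. Hence $F_\theta+F_{\theta'}<0$ for $\theta\ne\theta'$.

Choose a basis of $\Lambda$ and put $u(t)=\log\xi(t)\in\mathbb C^2$. Let $\mathcal A$ be the image of the open upper half-plane under $\operatorname{Re}u$. The Jacobian of this map is $\jmath=-\operatorname{Re}u'\wedge\operatorname{Im}u'$.

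The Jacobian does not vanish. Otherwise some nonzero real combination of $du_1,du_2$ would have a nonreal zero. Such a differential has simple poles at the six real points, and its residues are the values of a linear function on the successive sides of $\Delta$. They change sign twice, so four of the six intervals contain a zero. These are all its zeros. If two residues vanish, the same argument gives two zeros in four intervals. We order the basis so that $\jmath>0$.

The set $\mathcal A$ is thus open and connected. It does not meet the image of a real arc, since a generic common point would have three preimages on $\mathcal C$. So $F_\theta$ vanishes in $\mathcal A$ only at nodes, and keeps its sign there. It is negative near any arc lying in another quadrant. Such arcs exist, because the quadrant changes at each of the six points. We conclude that

$$F_\theta\le0\ \text{ on }\mathcal A.\tag{3.1}$$

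In particular, the Hessian of $\varsigma F$ at each node is negative definite.

Call $G=\sum G_h\xi^{-h}$ *interior* if only interior points of $\Delta$ occur in it. Along $\mathcal C$, write $dF(V)=\rho(t)\,V\wedge u'(t)$. The form $G\,dt/\rho$ is, up to sign, the residue of $G\,du_1\wedge du_2/F$. For interior $G$ it is regular, apart from simple poles at the $t_k,\bar t_k$. If $G$ vanishes at all nodes, the form has no poles and is zero. So *an interior polynomial is determined by its $g$ values at the nodes.*

**Lemma.** *A real interior polynomial $G$ with $\varsigma G\le0$ at all real points of $\mathcal C$ is zero.*

*Proof.* For real $t$ and small $\delta>0$,

$$\operatorname{Re}u(t+i\delta)=\operatorname{Re}u(t)-\tfrac12\delta^2u''+\cdots,\qquad\jmath(t+i\delta)=-\delta\,u'\wedge u''+\cdots.$$

The second expansion gives $u'\wedge u''<0$ for all but finitely many $t$. The first, with (3.1), gives $\varsigma\rho\,u'\wedge u''\le0$. Hence $\varsigma\rho\ge0$, and $G/\rho\le0$ on the real line.

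Let $B$ be the Hessian of $F$ at a node. Differentiating the definition of $\rho$ at $t_k$ gives

$$B(u',\bar u')=\rho'\,\bar u'\wedge u'=-2i\jmath\rho'.$$

The residue theorem now yields

$$\int_{\mathbb R}\frac{G\,dt}\rho=4\pi\sum_k\frac{\jmath\,G}{B(u',\bar u')}\bigg|_{t=t_k}\ge0,$$

because $\varsigma G\le0$ and $\varsigma B(u',\bar u')<0$. So $G$ vanishes on the real line, hence on $\mathcal C$, and hence identically. ∎

### 3.3 Multiplicities

Fix $\kappa$. By (0.4), $\det\mathbf J-F$ is interior. So (0.5) consists of $g$ quadratic equations whose leading forms have no common nonzero root. By Bézout's theorem it has $2^g$ solutions, counted with multiplicity. All of them are real, because by Proposition 1 they are eigenvalues of Hermitian operators. This way of proving reality is that of Mukhin, Tarasov and Varchenko [13].

**Proposition 3.** *A solution $\mathbf J$ that vanishes at exactly $\mathsf r$ nodes has multiplicity $2^{\mathsf r}$.*

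*Proof.* For a small interior $G$, the polynomial $F+G$ has one critical value near each node. To first order, this value is $G$ at that node. These $g$ values are therefore local coordinates on the space of such $G$. We may replace (0.5) by the vanishing of the $g$ critical values of $\det(\mathbf J+\delta\mathbf J)$.

Let $\langle\cdot,\cdot\rangle$ be the bilinear form of $\det$. At a node where $\mathbf J\ne0$, the critical value begins with the linear term $2\langle\mathbf J,\delta\mathbf J\rangle$, evaluated at the node.

At a node where $\mathbf J=0$, the first derivatives of $\mathbf J$ span a plane $\mathsf P$. On this plane $\varsigma\det$ is half the Hessian of $\varsigma F$, so it is negative definite. The critical value begins with the determinant of the projection of $\delta\mathbf J$ to $\mathsf P^\perp$. That plane has signature $(+,-)$, so this quadratic term is a product of two real linear forms.

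If these $g$ initial forms have no common nonzero root, the multiplicity is the product of their degrees, which is $2^{\mathsf r}$. Their common roots form a union of subspaces defined over $\mathbb R$. So it suffices to exclude a real nonzero root $\delta\mathbf J$.

For a real root, the interior polynomial $\langle\mathbf J,\delta\mathbf J\rangle$ vanishes at every node, and hence identically. At a real point of $\mathcal C$ where $\mathbf J\neq0$, the vector $\delta\mathbf J$ is thus orthogonal to a nonzero null vector of a Lorentzian form. Therefore $\varsigma\det\delta\mathbf J\le0$ there. The matrix $\mathbf J$ can vanish only at singular points of $\mathcal C$. At those points $\delta\mathbf J$ is a vector of $\mathsf P$ plus a null vector of $\mathsf P^\perp$, and the same inequality holds.

The Lemma gives $\det\delta\mathbf J=0$, and so $\delta\mathbf J=0$. ∎

### 3.4 The vector $Q$

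Consider a solution $\mathbf J(\lambda(p))$ on $\mathcal R$. Its poles have order $2n$ at the zeros of $y_1$ and the poles of $y_3$, and order $n$ at the zeros and poles of $y_2$. Their total degree is $24n$. There is no cancellation at any zero or pole of a $y_j$, because the leading term there consists of two vertex terms with different $\sigma_h$. The zeros of $\mathbf J$ are the $16\mathsf r$ points over the nodes where it vanishes. They are simple, since $\mathsf P$ is two-dimensional.

The kernel and the image of $\mathbf J$ are line subbundles of $\mathcal O^2$. Their degrees add up to $-(24n-16\mathsf r)$. The coefficients are real, so $\mathbf J(\bar p)=\mathbf J(p)^\dagger$ and the two degrees are equal. Since $\deg D=12n$, the kernel twisted by $\mathcal O(D)$ has degree $8\mathsf r$.

Choose one branch at each of the $\mathsf r$ nodes. This prescribes $8\mathsf r$ zeros of $Q$. Hence *each choice of branches admits at most one $Q$ up to a factor, and this $Q$ has no other zeros.* By Proposition 3, the total number of pairs (solution, choice of branches) is $2^g$.

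## 4 The eigenstates

### 4.1 Selecting the branches by solitons

Fix a solution $\mathbf J$. At each node where it vanishes, choose a branch $t_k^*$, and let $t_k^{**}$ be the other one. We construct a nonzero $E\in\mathcal E_\kappa$ that satisfies (1.8) and annihilates $\ell_s(p)$ for all $s$ and all $p$ over the points $t_k^*$.

If $\mathsf r=0$, Proposition 1 gives $E$ at once. Otherwise we deform the weights by solitons, in the manner of Krichever [14]. Isospectral deformations of this kind were used at roots of unity by Pakuliak and Sergeev [15].

For a small number $z$, define $\Phi_f(t)=(y^f)^2P_f(t)$. Here $P_f$ is the monic polynomial of degree $\mathsf r$ for which

$$\Phi_f(t_k^{**})=z\,\Phi_f(t_k^*)\quad\text{at each of the }\mathsf r\text{ nodes}.\tag{4.1}$$

At $z=0$ these linear conditions give $P_f=\prod(t-t_k^{**})$, so they are uniquely solvable for small $z$. The $P_f$ are periodic in $f$, because $\xi(t_k^*)=\xi(t_k^{**})$.

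Up to a common factor, the four functions $\Phi_f$ around a site are polynomials of degree at most $\mathsf r+2$. They obey the same $\mathsf r$ conditions, which are independent for small $z$. So they lie in a space of dimension three. At $z=0$ the functions at $R,L,I$ are linearly independent. Thus $\Phi$ satisfies (1.7) with periodic weights $w(z)$ that tend to the physical ones as $z\to0$.

The polynomial $F_{w(z)}$ vanishes on $\mathcal C$, and so equals $F$. The vertex coefficients have fixed squares and are continuous in $z$, so they do not change. By Proposition 1, there is a unit vector $E_z\in\mathcal E_\kappa$ satisfying (1.8) for $w(z)$, with the same $\mathbf J$.

Let $z\ne0$, and fix $s$ and a point $p$ over $t_k^*$. Near $t_k^*$ put

$$\phi_f=s_f\,y^f\sqrt{P_f(t)/P_{f_0}(t_k^*)},$$

where $f_0$ is a fixed face and the roots are close to 1. By (4.1), near $t_k^{**}$ there are square roots $\tilde\phi_f$ of $\Phi_f/(zP_{f_0}(t_k^*))$ with $\tilde\phi_f(t_k^{**})=\phi_f(t_k^*)$.

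For both families, the matrices (1.2) have rank one. Their kernels give continuous product vectors along the two branches of the curve, with a common value $\psi$ at the node. By (1.3) and (1.8), $E_z$ maps these vectors into the kernel of $\mathbf J$ along each branch.

Divide by the local parameter and pass to the node. It follows that $E_z\psi$ is annihilated by the derivatives of $\mathbf J$ along both branches. These derivatives span the complexification of $\mathsf P$, on which $\det$ is not identically zero. Hence $E_z\psi=0$.

As $z\to0$, the line of $\psi$ tends to $\ell_s(p)$. Any limit point $E$ of the $E_z$ has the required properties.

### 4.2 Proof of the Theorem

Take $E$ from Subsection 4.1. By (2.2) and (1.8), each $E\psi_s(p)$ lies in the kernel of $\mathbf J$. Its poles are bounded by $D$, and it has the prescribed zeros. By Subsection 3.4,

$$E\psi_s(p)=c_s\,Q(p),\tag{4.2}$$

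where $Q$ does not depend on $s$.

The map $E$ is determined by its restriction to the subspace $\Sigma_1=1$, which it sends to the first coordinate axis. By Proposition 2, the numbers $c_sQ_1(p_\infty)$ are therefore not all zero. So $Q$ exists and $Q_1(p_\infty)\ne0$. Every choice of branches thus gives exactly one Bethe solution, and there are $2^g$ of them.

Proposition 2 and (4.2) also give

$$ET\,\psi_s(p_\infty)=c_sQ(p_0)=\frac{Q_1(p_0)}{Q_1(p_\infty)}\,E\,\psi_s(p_\infty).$$

Since the $\psi_s(p_\infty)$ form a basis of the subspace $\Sigma_1=1$, we obtain $ET=\tau E$.

It remains to show that these $2^g$ vectors $E$ are linearly independent. Vectors with different $\mathbf J$ lie in different joint eigenspaces of the $\hat J_h$. To separate those with the same $\mathbf J$, define an operator on the subspace $\Sigma_1=1$ by

$$\hat Q(p):\ \psi_s(p_\infty)\longmapsto\tfrac12(1+\Sigma_1)\,\psi_s(p).$$

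By (4.2), the first row of $E$ is a left eigenvector of $\hat Q(p)$, with eigenvalue $Q_1(p)/Q_1(p_\infty)$. Different choices of branches give vectors $Q$ that differ by a nonconstant function of $t$. So these eigenvalues are distinct for generic $p$.

The vectors $E$ therefore form a basis of $\mathcal E_\kappa$. With Subsection 1.3, this proves the Theorem. ∎

## 5 Discussion

The operators $\hat Q(p)$ have a common eigenbasis with $T$, so they are commuting Baxter operators for this model. By (4.2), the function $Q$ is the overlap of an eigenstate with a product state.

A solution of (0.5) that vanishes at $\mathsf r$ nodes carries a multiplet of $2^{\mathsf r}$ Bethe solutions. Replacing $t_k$ by $\bar t_k$ multiplies $Q$ by $(t-\bar t_k)/(t-t_k)$, and so multiplies $\tau$ by $\bar t_k/t_k$. Within a multiplet, the spectrum is that of $\mathsf r$ free fermionic modes.

Such solutions occur already for $n=1$, where $T=S$. There (0.5) reads

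$$J_{(1,1)}^2=2(1+\kappa)\bigl(1+k_{13}(k_{12}+k_{23})\bigr).$$

For $\kappa=-1$ the root is double, and $\mathbf J$ vanishes at the only node, $t=\pm i$. The two eigenvalues then differ by a sign. This agrees with the eigenvalues $\pm1$ of $S$ on states with an odd number of particles.

The result has three limits:

* It is proved in the unitary range. The eigenvalues are algebraic functions of the parameters, so elsewhere they follow by analytic continuation, but we have not counted Bethe solutions there.
* The eigenvectors are specified as joint eigenvectors of the explicit operators $\hat J_h$ and $\hat Q(p)$. We give no closed formula for their components.
* Tori with several parallel lines in one family, such as the $N\times N$ torus, are not covered. There $T$ permutes the symmetries attached to parallel lines, and the vectors of Proposition 2 span only one of the resulting sectors.
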